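\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth approximation on Asplund spaces]{Smooth approximation and smooth extension of Lipschitz functions on non-separable Asplund spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an Asplund space of density at most $\omega_1$. We prove that, for every $\varepsilon>0$, every Lipschitz function $f:X\to\Real$ can be uniformly approximated by $C^1$-smooth functions $g$ with $\Lip(g)\le(3+\varepsilon)\Lip(f)$. If $X$ has countable Szlenk index, the same holds in any density and with $\Lip(g)\le(1+\varepsilon)\Lip(f)$. Both results are valid for every equivalent norm, and no bump function, coordinate system or embedding into $c_0(\Gamma)$ is assumed. As a consequence, among the spaces of density at most $\omega_1$, Whitney's $C^1$ extension theorem holds exactly in the Asplund spaces, and a weak-uniform Finsler manifold modeled on such a space is uniformly bumpable exactly when the model is Asplund.
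\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the question of which non-separable Banach spaces allow Lipschitz functions to be smoothed without losing control of the Lipschitz constant. Following M. Jim\'enez-Sevilla and L. S\'anchez-Gonz\'alez \cite{JS2}, a Banach space $X$ has \emph{property $(*^1)$ with constant $C_0$} if, for every Lipschitz function $f:X\to\Real$ and every $\varepsilon>0$, there is a $C^1$-smooth function $g:X\to\Real$ with $|f-g|<\varepsilon$ and $\Lip(g)\le C_0\Lip(f)$. This property is the hypothesis under which one knows: (i) the $C^1$ extension of functions from closed subspaces \cite{AFK,JS1}, (ii) Whitney's $C^1$ extension theorem \cite{JS1,JZ}, and (iii) the approximation and extension theorems on Finsler manifolds of \cite{JS2}. For weak-uniform manifolds, $C_0$ must also be independent of the equivalent norm.

A space with property $(*^1)$ has a $C^1$-smooth bump function, so it is Asplund \cite{DGZ}. For separable spaces the converse follows from the work of R. Fry \cite{Fry}, D. Azagra, R. Fry and V. Montesinos \cite{AFM}, and P. H\'ajek and M. Johanis \cite{HJ}. Beyond separability, the known examples come from two methods (see the list in \cite{JZ}). The first is the regularization of J. M. Lasry and P. L. Lions \cite{LL} and its variants, which apply to super-reflexive spaces. The second, due to H\'ajek and Johanis \cite{HJ}, requires a bi-Lipschitz embedding into $c_0(\Gamma)$ with smooth coordinates. Such an embedding may fail to exist in density $\omega_1$, as $C[0,\omega_1]$ shows \cite{PHK}, and it never exists for a space of non-trivial cotype and density at least $\omega_\omega$ \cite{HJS}.

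Our aim is to derive property $(*^1)$ from the Asplund property itself. We show that \emph{a space of density at most $\omega_1$ has property $(*^1)$ if and only if it is Asplund}, with constant $3+\varepsilon$ (Theorem \ref{omega1}). Under the continuum hypothesis this settles the problem for all Banach spaces of cardinality continuum. We also show that \emph{every space with countable Szlenk index, of any density, has property $(*^1)$ with constant $1+\varepsilon$} (Theorem \ref{szlenk}). This class contains the separable Asplund spaces, the super-reflexive spaces and the spaces $c_0(\Gamma)$, and it is stable under twisted sums. We do not settle the problem for Asplund spaces that have both density greater than $\omega_1$ and uncountable Szlenk index.

The main idea is the following. A Lipschitz function is an infimum of convex functions and also a supremum of concave functions. A decreasing limit $u=\lim u_n$ of smooth functions is hard to smooth, because nothing bounds it from below. However, if $v=\lim v_n$ is an increasing limit of smooth functions, then $\frac12(u+v)$ lies between $\frac12(u+v_n)$ and $\frac12(u_n+v)$, and in each of these one half is smooth. We thus write $f=\frac12(f+f)$, and we approximate the first copy only from above and the second only from below. This halves the local distance from $f$ to the linear functions, and the step can be iterated.

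In Section 2 we introduce classes of partially smooth functions and show that such a halving step implies property $(*^1)$. In Section 3 we treat convex functions on an arbitrary Asplund space, by induction on the weak$^*$ dentability index. In Section 4 we prove the two main theorems. In Section 5 we give examples and apply the results to Finsler manifolds, and in Section 6 we apply them to smooth extensions.

All Banach spaces are real. By a \emph{ball} of $X$ we mean an open ball $B(x,r)$, and $B^*$ is the closed unit ball of $X^*$. The Szlenk index of $X$ is denoted by $\Sz(X)$. We refer to \cite{DGZ} and \cite{Lancien} for notions not defined here.

\section{Preliminaries and Tools}

Let $\K$ be the family of non-empty, convex, weak$^*$ compact subsets of $X^*$. For $K\in\K$ put $p_K(h)=\max_{t\in K}t(h)$. Throughout this section, $U$ is an open convex subset of $X$.

\begin{defn}
A function $f:U\to\Real$ \textbf{has slopes in $K$} if $f(x)-f(y)\le p_K(x-y)$ for all $x,y\in U$.
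\end{defn}

\begin{rem}\label{slopes}
\begin{enumerate}
\item Having slopes in $t+rB^*$ means that $\Lip(f-t)\le r$. The difference of two functions with slopes in $K$ is $(\diam K)$-Lipschitz.
\item Convex combinations, and real-valued suprema and infima, of functions with slopes in $K$ have slopes in $K$.
\item By Lebourg's mean value theorem \cite[Theorem 2.3.7]{Clarke}, a locally Lipschitz function has slopes in $K$ if and only if its Clarke subdifferential at every point is contained in $K$. Hence the notion is local, and a function with slopes in both $K$ and $K'$ has slopes in $K\cap K'$.
\item If $f$ has slopes in $K$, then $x\mapsto\inf_{y\in U}\{f(y)+p_K(x-y)\}$ extends $f$ to $X$ and has slopes in $K$.
\end{enumerate}
\end{rem}

For a function $g$ which is Lipschitz near $x$, let us write
\[
\lip(g,x)=\inf_{r>0}\Lip(g|_{B(x,r)}),\qquad \nu(g,x)=\inf_{t\in X^*}\lip(g-t,x).
\]
Both quantities are seminorms in $g$, and $\nu\le\lip$. If $\nu(g,x)=0$, then a minimizing sequence of functionals is Cauchy, and its limit is a strict derivative of $g$ at $x$. Therefore $g$ is $C^1$-smooth whenever $\nu(g,x)=0$ for every $x$.

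\begin{defn}
Let $K\in\K$ and $a\ge0$. We denote by $\A(U,K,a)$ the set of functions $f:U\to\Real$ such that, for every $\eta>0$, there is $g:U\to\Real$ with slopes in $K+\eta B^*$ satisfying $|f-g|\le\eta$ and $\nu(g,x)\le a+\eta$ for all $x\in U$.
\end{defn}

These classes increase with $K$ and $a$, they are stable under restriction and addition of constants, and their members have slopes in $K$. The next lemma uses the gluing technique of \cite{Moulis,HJ,JS2}, but with partitions of unity that are only Lipschitz.

\begin{lem}\label{glue}
Let $f:U\to\Real$ be locally Lipschitz and let $\{U_\gamma\}$ be an open cover of $U$. Suppose that each $f|_{U_\gamma}$ is in the uniform closure of a set $\mathcal G_\gamma$ of Lipschitz functions on $U_\gamma$. Then, for every $\eta>0$, there is a locally Lipschitz function $g:U\to\Real$ with $|f-g|\le\eta$ and the following property: for every $x\in U$ there is a finite convex combination $\sum_i\lambda_ig_i$, with $g_i\in\mathcal G_{\gamma_i}$ and $x\in U_{\gamma_i}$, such that
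\begin{equation}\label{comb}
\lip\Big(g-\sum_i\lambda_ig_i,\,x\Big)\le\eta.
\end{equation}
\end{lem}

\begin{proof}
By M. E. Rudin's lemma (\cite{Rudin}, see \cite[Lemma 3.3]{JS2}), there are open covers $\{V_{n,\gamma}\}_{n\ge1,\gamma}$ and $\{W_{n,\gamma}\}_{n\ge1,\gamma}$ of $U$, the second one locally finite, such that $V_{n,\gamma}\subset W_{n,\gamma}\subset U_\gamma$, $\dist(V_{n,\gamma},U\setminus W_{n,\gamma})\ge2^{-n-1}$, and $W_{n,\gamma}\cap W_{n,\gamma'}=\emptyset$ for $\gamma\ne\gamma'$. Put
\[
b_{n,\gamma}=\max\{0,1-2^{n+2}\dist(\cdot,V_{n,\gamma})\},\qquad
\psi_{n,\gamma}=b_{n,\gamma}\prod_{j<n}\big(1-\sup_{\gamma'}b_{j,\gamma'}\big).
\]
The functions $\psi_{n,\gamma}$ are Lipschitz, their supports are contained in $W_{n,\gamma}$, and they form a partition of unity. Choose $g_{n,\gamma}\in\mathcal G_\gamma$ with $|g_{n,\gamma}-f|\le\eta2^{-n}/(1+\Lip(\psi_{n,\gamma}))$, and define $g=\sum\psi_{n,\gamma}g_{n,\gamma}$. Then $|f-g|\le\eta$.

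Given $x$, let $F$ be the finite set of indexes $i=(n,\gamma)$ such that $x$ is in the support of $\psi_i$, and let $\lambda_i=\psi_i(x)$. Near $x$ we have
\[
g-\sum_{i\in F}\lambda_ig_i=\sum_{i\in F}(\psi_i-\lambda_i)(g_i-f).
\]
Since $\psi_i-\lambda_i$ vanishes at $x$, the value of $\lip(\cdot,x)$ on the $i$-th term is at most $\Lip(\psi_i)|g_i(x)-f(x)|\le\eta2^{-n}$. Each $n$ occurs at most once in $F$, and \eqref{comb} follows.
\end{proof}

Suppose that \eqref{comb} holds at every $x\in U$, with functions $g_i$ that have slopes in $K$ near $x$ and satisfy $\nu(g_i,x)\le a$. Then $g$ has slopes in $K+\eta B^*$ and $\nu(g,x)\le a+\eta$ for all $x$. We shall use this observation without further mention.

\begin{lem}\label{calculus}
\begin{itemize}
\item[(i)] $\A(U,K,a)$ is closed under uniform limits, and it equals $\bigcap_{\eta>0}\A(U,K+\eta B^*,a+\eta)$.
\item[(ii)] If $f_i\in\A(U,K_i,a_i)$ and $c_i\in\Real$ for $i=1,\dots,n$, then $\sum c_if_i\in\A(U,\sum c_iK_i,\sum|c_i|a_i)$.
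\item[(iii)] If $f$ has slopes in $K$ and $\Lip(f-t)\le a$ for some $t\in X^*$, then $f\in\A(U,K,a)$.
\item[(iv)] $\A(U,K,a)$ is closed under finite maxima and minima.
\item[(v)] If $U$ is covered by balls $W\subset U$ with $f|_W\in\A(W,K,a)$, then $f\in\A(U,K,a)$.
\end{itemize}
\end{lem}

\begin{proof}
Assertions (i)--(iii) follow from the definition, and (v) follows from Lemma \ref{glue}. For (iv), the smooth functions $s^\pm(u,v)=\frac12\big(u+v\pm\sqrt{(u-v)^2+\eta^2}\big)$ are within $\eta$ of the maximum and the minimum, and their gradients have the form $(\lambda,1-\lambda)$ with $\lambda\in[0,1]$. Hence, if $g_1$ and $g_2$ are Lipschitz, for each $x$ there is $\lambda\in[0,1]$ with $\lip\big(s^\pm(g_1,g_2)-\lambda g_1-(1-\lambda)g_2,x\big)=0$.
\end{proof}

The formula in the following proof is the classical one from insertion theorems for semicontinuous functions \cite{Tong}. It plays here the role that the sup-partitions of unity play in \cite{Fry}.

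\begin{lem}\label{cross}
Let $u_n,v_n\in\A(U,K,a)$. If $(u_n)$ decreases pointwise to $f$ and $(v_n)$ increases pointwise to $f$, then $f\in\A(U,K,a)$.
\end{lem}

\begin{proof}
For $\delta>0$ define $g=\sup_n\min\{u_n-\delta,v_n+\delta\}$. Clearly $g\le f+\delta$. Every point has a ball $W$ around it on which $u_N-v_N<2\delta$ for some $N$. On $W$, the $N$-th term of the supremum equals $u_N-\delta$, and so it dominates all later terms. Hence, on $W$,
\[
g=\max_{n\le N}\min\{u_n-\delta,v_n+\delta\}\ge u_N-\delta\ge f-\delta.
\]
By Lemma \ref{calculus}(iv) and (v), $g\in\A(U,K,a)$. Since $|f-g|\le\delta$, Lemma \ref{calculus}(i) finishes the proof.
\end{proof}

Finally, we reduce property $(*^1)$ to a single halving step. The proof is by successive corrections, as in the extension theorems of \cite{AFK,JS1}.

\begin{prop}\label{iterate}
Let $\kappa\ge0$. Suppose that, whenever $K\in\K$ is contained in a set $t+rB^*$, every function on $X$ with slopes in $K$ belongs to $\A(X,K+\kappa rB^*,r/2)$. Then $X$ has property $(*^1)$ with constant $1+2\kappa+\varepsilon$ for every $\varepsilon>0$.
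\end{prop}

\begin{proof}
It is enough to find, for $\Lip(f)=1$ and $\varepsilon>0$, a $C^1$-smooth $g$ with $|f-g|<\varepsilon$ and $\Lip(g)\le1+2\kappa+\varepsilon$. Take $\theta\in(\frac12,1)$ with $\kappa/(1-\theta)\le2\kappa+\varepsilon/2$, and $0<\eta_n\le\varepsilon2^{-n-3}$ with $\theta^n/2+2\eta_n<\theta^{n+1}$. Starting from $g_0=f$, we construct Lipschitz functions $g_n$ such that $X$ is covered by balls $U_\gamma$ on which $\Lip(g_n-t_\gamma)\le\theta^n$ for some $t_\gamma\in X^*$.

Given $g_n$, its restriction to $U_\gamma$ has slopes in
\[
K_\gamma=\Lip(g_n)B^*\cap(t_\gamma+\theta^nB^*),
\]
and it extends to $X$ with slopes in $K_\gamma$ (Remark \ref{slopes}). By hypothesis, $g_n|_{U_\gamma}$ is a uniform limit of functions $h$ with slopes in $K_\gamma+(\kappa\theta^n+\eta_n)B^*$ and $\nu(h,\cdot)\le\theta^n/2+\eta_n$. These functions satisfy
\[
\Lip(h)\le\Lip(g_n)+\kappa\theta^n+\eta_n,\qquad\Lip(h-g_n|_{U_\gamma})\le(2+\kappa)\theta^n+\eta_n.
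\]
Lemma \ref{glue} provides $g_{n+1}$ such that $|g_{n+1}-g_n|\le\eta_n$,
\[
\Lip(g_{n+1})\le\Lip(g_n)+\kappa\theta^n+2\eta_n,\qquad\Lip(g_{n+1}-g_n)\le(2+\kappa)\theta^n+2\eta_n,
\]
and $\nu(g_{n+1},x)\le\theta^n/2+2\eta_n<\theta^{n+1}$ for all $x$. The last inequality gives the balls needed for the next step.

The uniform limit $g$ of $(g_n)$ satisfies $|f-g|<\varepsilon$ and $\Lip(g)\le1+2\kappa+\varepsilon$. Moreover, $\nu(g,x)\le\theta^n+\Lip(g-g_n)\to0$ for every $x$, so $g$ is $C^1$-smooth.
\end{proof}

\section{Approximation of Convex Functions}

In this section $X$ is any Asplund space. By the theorem of I. Namioka and R. R. Phelps \cite{NP}, every $C\in\K$ has non-empty slices $\{t\in C:t(x)>c\}$, with $x\in X$, of arbitrarily small diameter.

Let us fix $\varepsilon>0$ and recall the dentability derivation \cite{Lancien}. We put $C^{(0)}=C$, we obtain $C^{(\alpha+1)}$ by removing from $C^{(\alpha)}$ all its slices of diameter at most $\varepsilon$, and we take intersections at limit ordinals. These sets are convex and weak$^*$ compact, and they increase with $C$. Let $\rk(C)$ be the first $\alpha$ with $C^{(\alpha)}=\emptyset$. By compactness it is a successor ordinal, so there is a last non-empty derived set $C^\top$. We need two facts about it.
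\begin{itemize}
\item[(D1)] $\diam C^\top\le2\varepsilon$. Indeed, the midpoint of two points of $C^\top$ lies in a slice of $C^\top$ of diameter at most $\varepsilon$, and this slice contains one of the two points.
\item[(D2)] If $C_1\in\K$ and $C_1\subset C\setminus C^\top$, then $\rk(C_1)<\rk(C)$. Indeed, if $C^\top=C^{(\alpha)}$, then $C_1^{(\alpha)}\subset C_1\cap C^\top=\emptyset$.
\end{itemize}
We define $\ind(C)=0$ if $\diam C\le6\varepsilon$, and $\ind(C)=\rk(C)$ otherwise.

For later use we have to allow functions that are only approximately convex.

\begin{defn}
Let $C\subset K$ be sets in $\K$ and $\sigma\ge0$. A real-valued function $u$ on a ball $U$ is \textbf{$(K,C,\sigma)$-convex} if it is the pointwise supremum of a family of functions $\phi$, each of which has slopes in $K$ and satisfies $\Lip(\phi-t)\le\sigma$ for some $t\in C$ depending on $\phi$.
\end{defn}

A convex function with slopes in $K$ is $(K,K,0)$-convex, since its subgradients lie in $K$. The regularization in the next lemma is a dual form of the Moreau envelope \cite{Moreau}. It will be essential that the radius $s$ does not depend on $u$.

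\begin{lem}\label{dichotomy}
For every $K\in\K$ and $\delta>0$ there is $s>0$ with the following property. If $u$ is $(K,C,\sigma)$-convex on a ball $U$, then there is a $(K,C,\sigma)$-convex function $\tilde u$ on $U$ with $u-\delta\le\tilde u\le u$ such that, for every ball $W\subset U$ of radius at most $s$, the restriction $\tilde u|_W$ is $(K,C_W,\sigma)$-convex for some $C_W\subset C$ satisfying
\[
\ind(C_W)=0\quad\text{or}\quad\ind(C_W)<\ind(C).
\]
\end{lem}

\begin{proof}
Put $D=1+\diam K$, $\rho=\delta/D^2$, $\eta=\rho\varepsilon^2/4$ and $s=\eta/D$. Write $U=B(z,R)$. Let $\mathcal F$ be the set of pairs $(t,\phi)\in C\times\Real^U$ such that $\phi$ has slopes in $K$,
\[
\Lip(\phi-t)\le\sigma,\qquad\phi\le u,\qquad\phi(z)\ge u(z)-DR-1.
\]
The set $\mathcal F$ is convex, and it is compact in the product of the weak$^*$ topology and the topology of pointwise convergence. If $\phi$ belongs to the family defining $u$ and $\phi(x)>u(x)-1$ for some $x\in U$, then $\phi(z)\ge u(z)-DR-1$, because $u-\phi$ is $D$-Lipschitz. Hence $u(x)=\max\{\phi(x):(t,\phi)\in\mathcal F\}$ for all $x\in U$.

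Fix $t_0\in C^\top$ and define
\[
\Phi_x(t,\phi)=\phi(x)-\rho\|t-t_0\|^2,\qquad\tilde u(x)=\max_{\mathcal F}\Phi_x.
\]
Each $\Phi_x$ is concave and upper semicontinuous on $\mathcal F$, so the maximum is attained. The function $\tilde u$ is $(K,C,\sigma)$-convex and $u-\delta\le\tilde u\le u$.

Let $W\subset U$ be a ball with center $w$ and radius at most $s$. The set
\[
\mathcal F_W=\{(t,\phi)\in\mathcal F:\Phi_w(t,\phi)\ge\tilde u(w)-\eta\}
\]
is non-empty, convex and compact. Thus its projection $C_W$ on the first coordinate belongs to $\K$. Suppose that $(t,\phi)$ maximizes $\Phi_x$ for some $x\in W$. Then $y\mapsto\tilde u(y)-\Phi_y(t,\phi)$ is $D$-Lipschitz and vanishes at $x$, so its value at $w$ is at most $Ds=\eta$. That is, $(t,\phi)\in\mathcal F_W$. This shows that $\tilde u|_W$ is $(K,C_W,\sigma)$-convex.

Now take $(t,\phi),(t',\phi')\in\mathcal F_W$, and put $a=\|t-t_0\|$ and $b=\|t'-t_0\|$. Evaluating $\Phi_w$ at the midpoint of the two pairs, we obtain
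\[
\tilde u(w)\ge\tilde u(w)-\eta+\rho\Big(\frac{a^2+b^2}2-\Big(\frac{a+b}2\Big)^2\Big)=\tilde u(w)-\eta+\frac\rho4(a-b)^2.
\]
Hence $|a-b|\le\varepsilon$. If $C_W$ meets $C^\top$, then (D1) gives $C_W\subset t_0+3\varepsilon B^*$, and $\ind(C_W)=0$. The same is true if $\ind(C)=0$. In the remaining case, (D2) gives $\ind(C_W)\le\rk(C_W)<\rk(C)=\ind(C)$.
\end{proof}

\begin{prop}\label{convex}
Every $(K,C,\sigma)$-convex function $u$ on a ball $U$ belongs to $\A(U,K,\sigma)$. In particular, every convex or concave function on $X$ with slopes in $K$ belongs to $\A(X,K,0)$.
\end{prop}

\begin{proof}
For fixed $\varepsilon$, we prove that $u\in\A(U,K,\sigma+6\varepsilon)$ by transfinite induction on $\ind(C)$, for all balls simultaneously. If $\ind(C)=0$, then $\Lip(u-t)\le\sigma+6\varepsilon$ for any $t\in C$, and Lemma \ref{calculus}(iii) applies. If $\ind(C)>0$, let $\delta>0$ and take $\tilde u$ as in Lemma \ref{dichotomy}. By the inductive hypothesis and Lemma \ref{calculus}(v), $\tilde u\in\A(U,K,\sigma+6\varepsilon)$. Letting $\delta\to0$ completes the induction.

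Since $\varepsilon$ is arbitrary, the first assertion follows from Lemma \ref{calculus}(i). The second follows from Lemma \ref{calculus}(v) and, for concave functions, a change of sign.
\end{proof}

\section{Smooth Approximation of Lipschitz Functions}

We begin with the spaces of countable Szlenk index. They are Asplund spaces. G. Lancien \cite{Lancien} proved that $\Sz(X)<\omega_1$ if and only if the weak$^*$ dentability index of $X$ is countable. In that case $\rk(B^*)<\omega_1$ for every $\varepsilon>0$ and, by scaling and monotonicity, $\ind(K)<\omega_1$ for every $K\in\K$.

\begin{thm}\label{szlenk}
Let $X$ be a Banach space with $\Sz(X)<\omega_1$. For every Lipschitz function $f:X\to\Real$ and every $\varepsilon>0$ there is a $C^1$-smooth function $g:X\to\Real$ such that
\[
|f(x)-g(x)|<\varepsilon\ \text{ for all }x\in X,\qquad\Lip(g)\le(1+\varepsilon)\Lip(f).
\]
\end{thm}

\begin{proof}
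We check the hypothesis of Proposition \ref{iterate} with $\kappa=0$. Fix $K\in\K$ with $K\subset t_*+rB^*$, and fix the parameter $\varepsilon>0$ in the definition of $\ind$.

For a ball $U$ and an ordinal $\alpha$, let $\mathcal U_\alpha(U,K)$ be the set of real-valued functions of the form $\inf_{j\in J}u_j$, where $J$ is any set and each $u_j$ is $(K,C_j,0)$-convex on $U$ with $\ind(C_j)\le\alpha$. Put $\mathcal L_\alpha(U,K)=-\mathcal U_\alpha(U,-K)$. The members of both classes have slopes in $K$, and both classes are stable under restriction to smaller balls. The key step is the following lemma.

\begin{lem}\label{double}
If $\alpha,\beta<\omega_1$, $u\in\mathcal U_\alpha(U,K)$ and $v\in\mathcal L_\beta(U,K)$, then
\[
\tfrac12(u+v)\in\A(U,K,r/2+3\varepsilon).
\]
\end{lem}

Granting the lemma, let $f:X\to\Real$ have slopes in $K$. Then
\[
f=\inf_{y\in X}\{f(y)+p_K(\cdot-y)\},\qquad-f=\inf_{y\in X}\{-f(y)+p_{-K}(\cdot-y)\}.
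\]
Hence $f|_U\in\mathcal U_\alpha(U,K)\cap\mathcal L_\alpha(U,K)$ for every ball $U$, where $\alpha=\ind(K)=\ind(-K)<\omega_1$. Taking $u=v=f|_U$, we get $f|_U\in\A(U,K,r/2+3\varepsilon)$. Since $U$ and $\varepsilon$ are arbitrary, $f\in\A(X,K,r/2)$, as required.

\medskip

It remains to prove Lemma \ref{double}. We use induction on the pair $(\alpha,\beta)$ in the lexicographic order, for all balls simultaneously.

Suppose that $\alpha=0$, and write $u=\inf_ju_j$ as in the definition. For any $t_j\in C_j$ we have $\Lip(u_j-t_j)\le6\varepsilon$. Therefore $-u=\sup_j(-u_j)$ is $(-K,-K,6\varepsilon)$-convex, and Proposition \ref{convex} gives $u\in\A(U,K,6\varepsilon)$. On the other hand, $v\in\A(U,K,r)$ by Lemma \ref{calculus}(iii). The conclusion follows from Lemma \ref{calculus}(ii). The case $\beta=0$ is symmetric.

Now suppose that $\alpha,\beta>0$, and let $\delta>0$. We apply Lemma \ref{dichotomy} to every $u_j$ and put $\tilde u=\inf_j\tilde u_j$. Then $\tilde u\in\mathcal U_\alpha(U,K)$ and $|u-\tilde u|\le\delta$. Let $W\subset U$ be a ball of radius at most $s$; recall that $s$ is the same for all $j$. Each $\tilde u_j|_W$ is $(K,C_{j,W},0)$-convex with $\ind(C_{j,W})<\alpha$.

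Since $\alpha$ is countable, there are ordinals $\alpha_1\le\alpha_2\le\dots<\alpha$ such that the sets $J_n=\{j:\ind(C_{j,W})\le\alpha_n\}$ are non-empty and cover $J$. Thus the functions
\[
\hat u_n=\inf_{j\in J_n}\tilde u_j|_W\in\mathcal U_{\alpha_n}(W,K)
\]
decrease pointwise to $\tilde u$ on $W$. Applying the same argument to $-v$, we find $\tilde v\in\mathcal L_\beta(U,K)$ with $|v-\tilde v|\le\delta$ which, on every sufficiently small ball $W$, is the limit of an increasing sequence $\hat v_n\in\mathcal L_{\beta_n}(W,K)$ with $\beta_n<\beta$.

By the inductive hypothesis for the pairs $(\alpha_n,\beta)$ and $(\alpha,\beta_n)$, the functions
\[
\tfrac12(\hat u_n+\tilde v)\qquad\text{and}\qquad\tfrac12(\tilde u+\hat v_n)
\]
belong to $\A(W,K,r/2+3\varepsilon)$. The first sequence decreases to $\frac12(\tilde u+\tilde v)$ and the second increases to it. By Lemma \ref{cross} and Lemma \ref{calculus}(v), $\frac12(\tilde u+\tilde v)\in\A(U,K,r/2+3\varepsilon)$. Letting $\delta\to0$ proves Lemma \ref{double}, and with it the theorem.
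\end{proof}

An Asplund space of density $\omega_1$ may have uncountable Szlenk index. In this case we apply the same idea to the envelopes of $f$ determined by a separable subspace. We then let the subspace vary with the point, using distances to subspaces, which are convex functions.

\begin{thm}\label{omega1}
Let $X$ be an Asplund space of density at most $\omega_1$. For every Lipschitz function $f:X\to\Real$ and every $\varepsilon>0$ there is a $C^1$-smooth function $g:X\to\Real$ such that
\[
|f(x)-g(x)|<\varepsilon\ \text{ for all }x\in X,\qquad\Lip(g)\le(3+\varepsilon)\Lip(f).
\]
\end{thm}

\begin{proof}
We check the hypothesis of Proposition \ref{iterate} with $\kappa=1$. Let $f$ have slopes in $K\subset t_*+rB^*$. Take a dense family $\{y_\beta\}_{\beta<\omega_1}$ in $X$, and let $X_\alpha$ be the closed linear span of $\{y_\beta:\beta<\alpha\}$. These subspaces are separable and $X=\bigcup_{\alpha<\omega_1}X_\alpha$. Define $d_\alpha(x)=\dist(x,X_\alpha)$,
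\[
m_\alpha(x)=\inf_{y\in X_\alpha}\{f(y)+p_K(x-y)\},\qquad l_\alpha(x)=\sup_{y\in X_\alpha}\{f(y)-p_K(y-x)\},
\]
and $h_\alpha=\frac12(m_\alpha+l_\alpha)$. The functions $m_\alpha$, $l_\alpha$ and $h_\alpha$ have slopes in $K$. Since $p_K(x-y)+p_K(y-x)\le2r\|x-y\|$, we have
\begin{equation}\label{gap}
l_\alpha\le f\le m_\alpha,\qquad m_\alpha-l_\alpha\le2rd_\alpha,\qquad|h_\alpha-f|\le rd_\alpha.
\end{equation}

\medskip

\noindent\emph{Step 1. $h_\alpha\in\A(X,K,r/2)$ for every $\alpha<\omega_1$.} Let $(z_j)$ be a dense sequence in $X_\alpha$, and put
\[
u_n=\min_{j\le n}\{f(z_j)+p_K(\cdot-z_j)\},\qquad v_n=\max_{j\le n}\{f(z_j)-p_K(z_j-\cdot)\}.
\]
By Proposition \ref{convex} and Lemma \ref{calculus}(iv), $u_n,v_n\in\A(X,K,0)$. Also $m_\alpha,l_\alpha\in\A(X,K,r)$ by Lemma \ref{calculus}(iii). Hence $\frac12(u_n+l_\alpha)$ and $\frac12(m_\alpha+v_n)$ belong to $\A(X,K,r/2)$. These two sequences respectively decrease and increase to $h_\alpha$, so Lemma \ref{cross} applies.

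\medskip

\noindent\emph{Step 2. An average of the functions $h_\alpha$.} Fix $\delta>0$ and put $\varphi_\alpha=\min\{d_\alpha/\delta,1\}$. By Proposition \ref{convex} and Lemma \ref{calculus}(iv),
\begin{equation}\label{phi}
\varphi_\alpha\in\A(X,\delta^{-1}B^*,0).
\end{equation}
For fixed $x$, the transfinite sequences $\varphi_\alpha(x)$, $m_\alpha(x)-f(x)$ and $f(x)-l_\alpha(x)$ are non-increasing, continuous at limit ordinals and eventually zero. By transfinite induction, any such sequence $(a_\alpha)$ satisfies
\begin{equation}\label{jumps}
a_\beta-a_\gamma=\sum_{\beta\le\alpha<\gamma}(a_\alpha-a_{\alpha+1})\qquad(\beta<\gamma<\omega_1).
\end{equation}

Define $\lambda_0=1-\varphi_0$, $\lambda_{\beta+1}=\varphi_\beta-\varphi_{\beta+1}$, and $\lambda_\beta=0$ for limit $\beta$. Then $\lambda_\beta\ge0$ and $\sum_\beta\lambda_\beta=1$, and $\lambda_\beta(z)>0$ implies $d_\beta(z)<\delta$. Define also
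\[
c_\alpha=h_{\alpha+1}-h_\alpha=\tfrac12(l_{\alpha+1}-l_\alpha)-\tfrac12(m_\alpha-m_{\alpha+1}).
\]
By \eqref{jumps} and \eqref{gap}, for every $\beta<\omega_1$,
\begin{equation}\label{variation}
\sum_{\alpha\ge\beta}|c_\alpha(x)|\le\tfrac12\big(m_\beta(x)-l_\beta(x)\big)\le rd_\beta(x).
\end{equation}

A family of non-negative continuous functions with finite, continuous sum defines a norm continuous map into $\ell_1$, because its tails are continuous. We apply this to the families $(\lambda_\beta)$, $(m_\alpha-m_{\alpha+1})$ and $(l_{\alpha+1}-l_\alpha)$, whose sums are $1$, $m_0-f$ and $f-l_0$. It follows that $\lambda=(\lambda_\beta)$ and $c=(c_\alpha)$ are continuous maps from $X$ to $\ell_1(\omega_1)$.

By \eqref{jumps}, $h_\beta=h_0+\sum_{\alpha<\beta}c_\alpha$ and $\varphi_\alpha=\sum_{\beta>\alpha}\lambda_\beta$. Interchanging absolutely convergent sums, we may therefore define
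\begin{equation}\label{G}
G(x,z)=\sum_\beta\lambda_\beta(z)h_\beta(x)=h_0(x)+\sum_\alpha\varphi_\alpha(z)c_\alpha(x).
\end{equation}
Put $g(x)=G(x,x)$. The first expression in \eqref{G} and \eqref{gap} give $|g-f|\le r\delta$.

\medskip

\noindent\emph{Step 3. $g\in\A(X,K+rB^*,r/2)$.} Fix $\eta>0$ and $x_0\in X$, and write
\[
g(x)=G(x,x_0)+G(x_0,x)+E(x).
\]
Using both expressions in \eqref{G}, we obtain
\begin{align*}
E(x)-E(x')={}&\sum_\beta\big(\lambda_\beta(x)-\lambda_\beta(x_0)\big)\big(h_\beta(x)-h_\beta(x')\big)\\
&+\sum_\alpha\big(\varphi_\alpha(x)-\varphi_\alpha(x')\big)\big(c_\alpha(x')-c_\alpha(x_0)\big).
\end{align*}
Thus, with $L=\max_{t\in K}\|t\|$,
\[
|E(x)-E(x')|\le\Big(L\|\lambda(x)-\lambda(x_0)\|_1+\delta^{-1}\|c(x')-c(x_0)\|_1\Big)\|x-x'\|.
\]
By the continuity of $\lambda$ and $c$, there is a ball $W=B(x_0,\tau)$ with $r\tau\le\eta\delta$ on which $\Lip(E)\le\eta$. In particular $E|_W\in\A(W,\eta B^*,\eta)$.

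The functions $h_\beta$ lie between $l_0$ and $m_0$, so they are uniformly bounded on $W$. Hence $G(\cdot,x_0)$ is, on $W$, a uniform limit of finite convex combinations of them. By Step 1, it belongs to $\A(W,K,r/2)$.

Finally, let $\beta$ be the first ordinal with $d_\beta(x_0)<\delta+\tau$. If $\alpha<\beta$, then $\varphi_\alpha=1$ on $W$. So, on $W$, the function $G(x_0,\cdot)$ differs by a constant from the uniformly convergent series $\sum_{\alpha\ge\beta}c_\alpha(x_0)\varphi_\alpha$. By \eqref{variation},
\[
\sum_{\alpha\ge\beta}|c_\alpha(x_0)|\le r(\delta+\tau)\le(r+\eta)\delta,
\]
and then \eqref{phi} shows that $G(x_0,\cdot)$ belongs to $\A(W,(r+\eta)B^*,0)$.

Adding the three terms, we get $g|_W\in\A(W,K+(r+2\eta)B^*,r/2+\eta)$. Step 3 now follows from Lemma \ref{calculus}(v) and (i). Since $|g-f|\le r\delta$ and $\delta$ is arbitrary, $f\in\A(X,K+rB^*,r/2)$. This finishes the proof.
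\end{proof}

\section{Corollaries}

The hypotheses of Theorems \ref{szlenk} and \ref{omega1} are isomorphic invariants. Therefore their constants are valid for every equivalent norm.

\begin{rem}
\begin{enumerate}
\item Having countable Szlenk index is a three-space property \cite{Lancien}. Thus Theorem \ref{szlenk} applies to every space obtained by finitely many twisted sums from separable Asplund spaces, super-reflexive spaces and spaces $c_0(\Gamma)$. Examples are the Johnson--Lindenstrauss space \cite{JL} and the dual of the James tree space \cite{LS}, which are not weakly compactly generated.
\item Theorem \ref{omega1} applies to $C[0,\omega_1]$ and to every reflexive space of density $\omega_1$. Under the continuum hypothesis it applies to every Asplund subspace of $\ell_\infty$, and to R. Haydon's Asplund space with no equivalent G\^ateaux smooth norm \cite{Haydon}.
\end{enumerate}
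\end{rem}

Let $M$ be a connected $C^1$ Finsler manifold modeled on $X$ which is $Q$-weak-uniform in the sense of \cite[Definition 2.1]{JS2}. Finsler manifolds in the sense of Palais have this property for every $Q>1$. Recall that $M$ is \emph{$C^1$-uniformly bumpable} if there are $R>1$ and $r>0$ such that, for all $p\in M$ and $0<\delta<r$, some $C^1$-smooth function $b:M\to[0,1]$ satisfies $b(p)=1$, $b=0$ outside the metric ball $B_M(p,\delta)$, and $\sup_q\|db(q)\|_q\le R/\delta$.

For separable manifolds, this condition is equivalent to smooth Lipschitz approximation \cite[Theorem 5.2]{JS2}. We can now go beyond separability and express both conditions in terms of the model space.

\begin{cor}\label{finsler}
Let $M$ be as above. If $X$ has density at most $\omega_1$, the following are equivalent:
\begin{enumerate}
\item $X$ is Asplund.
\item There is $C>0$ such that, for every Lipschitz $f:M\to\Real$ and every continuous $\varepsilon:M\to(0,\infty)$, there is a $C^1$-smooth $g:M\to\Real$ with $|f(p)-g(p)|<\varepsilon(p)$ and $\|dg(p)\|_p\le C\Lip(f)$ for all $p\in M$.
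\item $M$ is $C^1$-uniformly bumpable.
\end{enumerate}
If $\Sz(X)<\omega_1$, then (2) and (3) hold in any density. In both cases one can take $C=8Q^2$.
\end{cor}

\begin{proof}
By \cite[Theorem 3.4]{JS2}, (2) holds with $C=2C_0Q^2$ whenever $X$ has property $(*^1)$ with the same constant $C_0$ for all equivalent norms. Theorems \ref{szlenk} and \ref{omega1} allow $C_0=4$.

To deduce (3) from (2), approximate $\max\{0,1-d_M(\cdot,p)/\delta\}$ within $1/4$. Then compose with a smooth function $\Real\to[0,1]$ that vanishes on $(-\infty,1/4]$, equals $1$ on $[3/4,\infty)$ and is $3$-Lipschitz.

If (3) holds, take $\delta$ so small that $B_M(p,\delta)$ is mapped by a chart into a ball whose double lies in the range of the chart. Then $b$, read in this chart and extended by zero, is a $C^1$-smooth bump function on $X$. Hence $X$ is Asplund.
\end{proof}

In particular, if such a manifold is complete and satisfies (3), then the Deville--Godefroy--Zizler smooth variational principle holds on it \cite[Corollary 4.7]{JS2}.

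\section{Smooth and Lipschitz extensions}

Let $A\subset X$ be closed. A function $f:A\to\Real$ satisfies \emph{Whitney's condition} if there is a continuous map $T:A\to X^*$ such that, for every $x\in A$ and $\eta>0$, the function $f-T(x)$ is $\eta$-Lipschitz on a neighborhood of $x$ in $A$. This condition is necessary for the existence of a $C^1$-smooth extension to $X$.

If $X$ has property $(*^1)$, it is also sufficient (\cite[Theorem A.2]{JS1}, \cite[Theorem 1]{JZ}). If moreover $\Lip(f)\le L$ and $\sup_A\|T\|\le L$, the extension can be taken $CL$-Lipschitz, with $C$ depending only on $X$. Property $(*^1)$ also implies that every $C^1$-smooth function on a closed subspace has a $C^1$-smooth extension, which can be taken Lipschitz if the function is \cite{JS1}. By Theorem \ref{szlenk}, all these statements hold whenever $\Sz(X)<\omega_1$. In density $\omega_1$ we obtain a characterization.

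\begin{cor}
For a Banach space $X$ of density at most $\omega_1$, the following are equivalent:
\begin{enumerate}
\item $X$ is Asplund.
\item $X$ has property $(*^1)$.
\item Every function on a closed subset of $X$ that satisfies Whitney's condition has a $C^1$-smooth extension to $X$.
\end{enumerate}
\end{cor}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Theorem \ref{omega1}, and (2)$\Rightarrow$(3) has just been recalled. Assume (3), and let $A=\{0\}\cup\{x:\|x\|\ge1\}$. The characteristic function of $\{0\}$ satisfies Whitney's condition on $A$ with $T=0$. Any $C^1$-smooth extension of it is a bump function, so $X$ is Asplund.
\end{proof}

Since our constants do not depend on the norm, \cite[Proposition 6.3]{JS2} gives the corresponding result on manifolds.

\begin{cor}
Let $M$ be a weak-uniform $C^1$ Finsler manifold modeled on an Asplund space that has density at most $\omega_1$ or countable Szlenk index. There is $S>0$ with the following property. If $N$ is a closed $C^1$ submanifold of $M$ and $f:N\to\Real$ is $C^1$-smooth and $L$-Lipschitz for the metric of $M$, then $f$ has a $C^1$-smooth, $SL$-Lipschitz extension to $M$.
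\end{cor}

We do not know whether every Asplund space has property $(*^1)$. Proposition \ref{convex} holds in every Asplund space, but Lemma \ref{cross} needs sequences, and this is where both of our countability hypotheses are used. Nor do we know whether the constant $3+\varepsilon$ in Theorem \ref{omega1} can be replaced by $1+\varepsilon$.

\begin{thebibliography}{99}

\bibitem{AFK} D. Azagra, R. Fry and L. Keener, \emph{Smooth extensions of functions on separable Banach spaces}, Math. Ann. 347 (2010), 285--297.

\bibitem{AFM} D. Azagra, R. Fry and V. Montesinos, \emph{Perturbed smooth Lipschitz extensions of uniformly continuous functions on Banach spaces}, Proc. Amer. Math. Soc. 133 (2005), 727--734.

\bibitem{Clarke} F. H. Clarke, \emph{Optimization and Nonsmooth Analysis}, Wiley, 1983.

\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, \emph{Smoothness and Renormings in Banach Spaces}, Longman, 1993.

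\bibitem{Fry} R. Fry, \emph{Approximation by functions with bounded derivative on Banach spaces}, Bull. Austral. Math. Soc. 69 (2004), 125--131.

\bibitem{HJ} P. H\'ajek and M. Johanis, \emph{Smooth approximations}, J. Funct. Anal. 259 (2010), 561--582.

\bibitem{HJS} P. H\'ajek, M. Johanis and Th. Schlumprecht, \emph{Remarks on the point character of Banach spaces and non-linear embeddings into $c_0(\Gamma)$}, arXiv:2401.00831.

\bibitem{Haydon} R. Haydon, \emph{A counterexample to several questions about scattered compact spaces}, Bull. London Math. Soc. 22 (1990), 261--268.

\bibitem{JS1} M. Jim\'enez-Sevilla and L. S\'anchez-Gonz\'alez, \emph{Smooth extension of functions on a certain class of non-separable Banach spaces}, J. Math. Anal. Appl. 378 (2011), 173--183.

\bibitem{JS2} M. Jim\'enez-Sevilla and L. S\'anchez-Gonz\'alez, \emph{On some problems on smooth approximation and smooth extension of Lipschitz functions on Banach-Finsler manifolds}, arXiv:1012.4770.

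\bibitem{JZ} M. Johanis and L. Zaj\'{\i}\v{c}ek, \emph{On $C^1$ Whitney extension theorem in Banach spaces}, arXiv:2403.14317.

\bibitem{JL} W. B. Johnson and J. Lindenstrauss, \emph{Some remarks on weakly compactly generated Banach spaces}, Israel J. Math. 17 (1974), 219--230.

\bibitem{Lancien} G. Lancien, \emph{On the Szlenk index and the weak$^*$-dentability index}, Quart. J. Math. Oxford 47 (1996), 59--71.

\bibitem{LL} J. M. Lasry and P. L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem{LS} J. Lindenstrauss and C. Stegall, \emph{Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. 54 (1975), 81--105.

\bibitem{Moreau} J. J. Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull. Soc. Math. France 93 (1965), 273--299.

\bibitem{Moulis} N. Moulis, \emph{Approximation de fonctions diff\'erentiables sur certains espaces de Banach}, Ann. Inst. Fourier 21 (1971), 293--345.

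\bibitem{NP} I. Namioka and R. R. Phelps, \emph{Banach spaces which are Asplund spaces}, Duke Math. J. 42 (1975), 735--750.

\bibitem{PHK} J. Pelant, P. Holick\'y and O. Kalenda, \emph{$C(K)$ spaces which cannot be uniformly embedded into $c_0(\Gamma)$}, Fund. Math. 192 (2006), 245--254.

\bibitem{Rudin} M. E. Rudin, \emph{A new proof that metric spaces are paracompact}, Proc. Amer. Math. Soc. 20 (1969), 603.

\bibitem{Tong} H. Tong, \emph{Some characterizations of normal and perfectly normal spaces}, Duke Math. J. 19 (1952), 289--292.

\end{thebibliography}

\end{document}
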